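\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{{\Omega_\eps}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\ls}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rey}{\mathrm{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}
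\allowdisplaybreaks

\title[A nonlinear Darcy law for compressible fluids]{Homogenization of the compressible Navier--Stokes equations towards a nonlinear Darcy law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible Navier--Stokes equations on the three-dimensional torus, perforated by holes of size $\eps^\alpha$ at distance $\eps$. At $\alpha=3/2$ the flow is no longer incompressible on the scale of a hole. We identify the limit in this case. It is a nonlinear Darcy law whose friction is the drag of a steady \emph{compressible} Stokes flow past one hole. Finite energy weak solutions converge at an algebraic rate, provided the limit solution is Lipschitz and its ratio of speed to pressure stays below a fixed constant. For $3/2<\alpha\le3$ and the critical Mach number, the same friction leads to nonlinear Darcy and Brinkman equations. For $1<\alpha<3/2$ the proof gives the linear Darcy law without a restriction on the speed. The argument combines the relative energy inequality with a multiscale pressure estimate around each hole.
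\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous fluid moving through many small obstacles, or holes, feels a collective friction. For incompressible fluids and holes of size $\eps^\alpha$ at distance $\eps$, the works of Tartar \cite{Tar} and Allaire \cite{All} distinguish three cases:
\begin{enumerate}
\item If $\alpha>3$, the friction disappears as $\eps\to0$.
\item If $\alpha=3$, it survives as an additional term, which gives Brinkman's law.
\item If $1\le\alpha<3$, it dominates, which gives Darcy's law.
\end{enumerate}
In the last two cases the friction is linear in the velocity and is computed from an incompressible Stokes problem.

For compressible fluids, very small holes are again negligible \cite{DFL,LS,OP}. For $\alpha=1$, Masmoudi \cite{Mas} derived Darcy's law, and H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO} proved a convergence rate. Recently Lu \cite{Lu1,Lu2} reached $1<\alpha<3/2$ for steady flows. If the Mach number vanishes fast enough, the incompressible Darcy and Brinkman laws are recovered \cite{HKS,BO,BLMO}. Whenever a friction term appears in these works, the flow near a hole is asymptotically incompressible. H\"ofer, Kowalczyk and Schwarzacher \cite{HKS} observed that, without a low Mach number limit, this can only be expected for $\alpha<3/2$, and they asked what happens from $\alpha=3/2$ on. In \cite[Section~1.3]{HNO}, even a formal identification of the limit outside the locally incompressible regime is described as very hard.

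In this paper we identify and justify the limit at $\alpha=3/2$ for flows of moderate speed. The density then varies by an amount of order one around the holes, and the friction is a nonlinear function of velocity and density. We do the same for every $\alpha\in(3/2,3]$ at the Mach number where local incompressibility is lost.

\subsection{Setting}
Let $\Ob\subset B_1$ be the closure of a smooth open set containing $0$, and assume that $D=\R^3\setminus\Ob$ is connected. For $\eps^{-1}\in\mathbb N$ we divide $\T^3=\R^3/\mathbb Z^3$ into $\eps^{-3}$ cubes of side $\eps$ with centers $x_i$, and we put
\[
\Oe=\T^3\setminus\bigcup_i(x_i+\eps^\alpha\Ob),\qquad 1<\alpha\le3 .
\]
Let $p(s)=s^\gamma$ with $\gamma\ge2$, and let $\bS(A)=\mu(A+A^T-\frac23\operatorname{tr}A\,\Id)+\eta\operatorname{tr}A\,\Id$ with $\mu>0$ and $\eta\ge0$. In $(0,T)\times\Oe$ we consider
\begin{equation}\label{NSE}
\left\{\begin{aligned}
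\partial_t\rho_\eps+\dv(\rho_\eps u_\eps)&=0,\\
\eps^\lambda\big(\partial_t(\rho_\eps u_\eps)+\dv(\rho_\eps u_\eps\otimes u_\eps)\big)-\eps^{3-\alpha}\dv\bS(\nabla u_\eps)+\eps^{-\beta}\nabla p(\rho_\eps)&=\rho_\eps f,
\end{aligned}\right.
\end{equation}
with $u_\eps=0$ on $\partial\Oe$. Here $\lambda\ge0$ and
\[
\beta=\max\{0,2\alpha-3\}.
\]
In particular, the pressure is not rescaled when $\alpha\le3/2$.

The friction is determined by the following cell problem. Given $V\in\R^3$, find $(R,W)$ such that
\begin{equation}\label{cell}
\left\{\begin{aligned}
&\dv(RW)=0,\qquad-\dv\bS(\nabla W)+\nabla p(R)=0\quad\text{in }D,\\
&W=0\ \text{ on }\partial\Ob,\qquad (R,W)\to(1,V)\ \text{ as }|y|\to\infty .
\end{aligned}\right.
\end{equation}
With $n$ the normal pointing into $D$, its drag is
\begin{equation}\label{drag}
\F(V)=\int_{\partial\Ob}\big(\bS(\nabla W)-(p(R)-1)\Id\big)n\dd S .
\end{equation}
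We write $\M V$ for the drag of the incompressible Stokes flow with viscosity $\mu$ and velocity $V$ at infinity. The matrix $\M$ is symmetric and positive definite.

For $\alpha\le3/2$ the target system on $(0,T)\times\T^3$ is
\begin{equation}\label{limC}
\left\{\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\ F(\rho,u)+\nabla p(\rho)&=\rho f,
\end{aligned}\right.
\qquad
F(\rho,u)=\begin{cases}p(\rho)\,\F\big(u/p(\rho)\big)&\text{if }\alpha=3/2,\\ \M u&\text{if }\alpha<3/2.\end{cases}
\end{equation}
For $\alpha>3/2$ we set $\rho\equiv1$, and the target system is
\begin{equation}\label{limI}
\dv u=0,\qquad \mathbf 1_{\lambda=0}\,(\partial_tu+u\cdot\nabla u)-\mathbf 1_{\alpha=3}\,\mu\Delta u+\F(u)+\nabla\Pi=f .
\end{equation}
At $\alpha=3/2$, the porous medium equation is thus replaced by
\begin{equation}\label{PME}
\partial_t\rho+\dv\Big(\rho^{\gamma+1}\F^{-1}\big(\rho^{1-\gamma}f-\gamma\nabla\log\rho\big)\Big)=0 .
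\end{equation}
Theorems \ref{thm:cell} and \ref{thm:main} below make the following statement precise.

\begin{thm}[Informal version of the main result]
Let $\lambda>\lambda_0(\alpha,\gamma)$. Weak solutions of \eqref{NSE} converge at an algebraic rate to a regular solution of the target system, as long as $|u|\le\delta p(\rho)$. The constant $\delta>0$ depends only on $\Ob,\gamma,\mu,\eta$, and the condition is not needed for $\alpha<3/2$. For every shape $\Ob$, the function $\F$ is nonlinear.
\end{thm}

\subsection{Elements of the proof}
We set
\[
a=\eps^\alpha,\qquad \ell=\eps/a,\qquad \sigma^2=\eps^{3-\alpha},\qquad \Rey=\eps^{\lambda+2\alpha-3},\qquad \Lambda=\eps^{\beta+3-2\alpha}\in[\eps,1].
\]
In the variable $y=(x-x_i)/a$, the momentum equation reads
\begin{equation}\label{local}
\Rey\big(a\partial_t(\rho_\eps u_\eps)+\dv_y(\rho_\eps u_\eps\otimes u_\eps)\big)-\dv_y\bS(\nabla_yu_\eps)+\Lambda^{-1}\nabla_yp(\rho_\eps)=\ell^{-3}\rho_\eps f .
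\end{equation}
For $\alpha<3/2$ we have $\Lambda\to0$, so the density is locally constant to leading order. For $\alpha\ge3/2$ we have $\Lambda=1$, and if $\Rey\to0$ the leading order is \eqref{cell}. The scaling $(R,W)\mapsto(\rho R,p(\rho)W)$ changes the density at infinity to $\rho$, which explains the form of $F$.

We glue solutions of \eqref{cell} into the limit flow and use the resulting pair $(r,w)$ in the relative energy inequality. Near the holes, $\nabla r$ and $\dv w$ are of order $a^{-1}$. The terms
\begin{equation}\label{bad}
\int(\rho_\eps-r)\,r^{\gamma-2}\nabla r\cdot(u_\eps-w)\dd x,\qquad \int\big(p(\rho_\eps)-p(r)-p'(r)(\rho_\eps-r)\big)\dv w\dd x
\end{equation}
are therefore far too large for Gr\"onwall's lemma. They have to be absorbed by the dissipation, although the latter involves only the velocity. This is done in two steps.

First, we test \eqref{local} with a Bogovski\u\i{} function of a logarithm of the relative pressure, on every dyadic ball between the hole and the cell. This bounds the oscillation of a square root of the relative pressure by the \emph{relative} dissipation (Lemma \ref{lem:press}). No pointwise bound on $\rho_\eps$ is needed.

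Second, the weights in \eqref{bad} decay like $|y|^{-3}$, which just fails to be integrable. They are, however, gradients. Hence the mean value of the density, which only the energy controls, contributes no logarithm (Lemma \ref{lem:key}). The oscillating part is absorbed if $\Lambda|u|/p(\rho)$ is small.

\subsection{Comparison with previous results and open problems}
After rescaling the velocity, the system in \cite{HKS} is \eqref{NSE} with $\lambda=2(3-\alpha)$. This value is admissible in Theorem \ref{thm:main} unless $(\alpha,\gamma)=(3,2)$. For the evolutionary problem, \cite{HKS} obtains the linear law for $\beta>\frac32(\gamma+2)(\alpha-1)$. We work at the exponent $\beta=2\alpha-3$ singled out by the heuristics of that paper. The case $\alpha<3/2$, a by-product here, confirms \cite[Conjecture~1.1]{HKS} on the torus for $\gamma\ge2$ and regular positive limit solutions. Our bound $\lambda_0$ extends the value $1+3/\gamma$ found in \cite{HNO} for $\alpha=1$. As $\gamma\to\infty$, the condition $\lambda>\lambda_0$ reduces to $\Rey\to0$.

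Several tools come from earlier work. The use of correctors for both density and velocity in the relative energy is due to \cite{HNO}, where $\nabla r$ is bounded. Cutting off correctors at an intermediate scale follows \cite{Hof}. The decay $|y|^{-3}$ of the corrector's pressure gradient is also exploited in \cite{Lu1}. Bogovski\u\i{} test functions are the standard way to estimate the pressure \cite{FP}, and we correct them near a hole in the spirit of \cite{DFL}. Recovering dissipation for the density from the momentum equation is classical for small smooth solutions \cite{MN}. Small steady exterior flows were constructed in \cite{NP} by means of the effective pressure, see also \cite{BdV}. We give a short variant of that construction, because we need the dependence on $V$.

The result has the following limitations. For $\alpha\ge3/2$ it does not cover large values of $|u|/p(\rho)$. Some such restriction is inherent in the law: by Proposition \ref{prop:cav}, problem \eqref{cell} has no regular solution with positive density when $|V|$ is large. We also do not treat $\alpha>3/2$ with $\beta<2\alpha-3$, exponents $\gamma<2$, bounded domains, or $\Rey\sim1$. The last case is the one relevant for dilute gases at $\alpha=3/2$, see the discussion of the Knudsen number in \cite{HNO}.

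\subsection{Structure of the paper}
Section \ref{sec:main} contains the notion of solution and the precise results. The cell problem is solved in Section \ref{sec:cell}. Section \ref{sec:apriori} collects uniform bounds, and Section \ref{sec:proof} proves the convergence.

\medskip\noindent\textbf{Notation.}
The letter $K$ denotes constants depending only on $\Ob,\gamma,\mu,\eta$. Constants $C$, and those implicit in $\ls$, may also depend on $\alpha,\lambda,T,f$ and the limit solution, but not on $\eps$ or $i$. We write $D_s=B_s\setminus\Ob$ and $Y=(-\ell/2,\ell/2)^3\setminus\Ob$. Functions on the $i$-th cell are also regarded as functions of $y\in Y$. Velocities that vanish on the boundary of the holes are extended by zero. We fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ near $\overline{B_1}$ and put $\zeta_s=\zeta(\cdot/s)$. Finally, $\nu=\frac43\mu+\eta$.

For a bounded Lipschitz domain $\omega$, the Bogovski\u\i{} operator $\B_\omega$ is a right inverse of $\dv$ on functions of mean zero. For $1<q<\infty$ it is bounded as a map
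\begin{equation}\label{bog}
(W^{1,q'}(\omega))'\to L^q(\omega),\qquad L^q(\omega)\to W_0^{1,q}(\omega),\qquad W_0^{1,q}(\omega)\to W_0^{2,q}(\omega),
\end{equation}
see \cite{GHH}. On dilates of a fixed ball or annulus we use the rescaled operator.

\section{Weak solutions and statement of the main results}\label{sec:main}

\subsection{Weak solutions of the primitive system}
Let $H(s)=s^\gamma/(\gamma-1)$. For a function $h$ we write $h(s|r)=h(s)-h(r)-h'(r)(s-r)$. Since $\gamma\ge2$, for $s\ge0$ and $r$ in a compact subset of $(0,\infty)$ we have
\begin{equation}\label{H}
p(s|r)=(\gamma-1)H(s|r)\asymp|s-r|^2+|s-r|^\gamma .
\end{equation}

\begin{defi}
Let $0\le\rho_{\eps0}\in L^\gamma(\Oe)$ and $\rho_{\eps0}|u_{\eps0}|^2\in L^1(\Oe)$. A pair $(\rho_\eps,u_\eps)$ is a \emph{finite energy weak solution} of \eqref{NSE} if the following holds.
\begin{itemize}
\item $0\le\rho_\eps\in C_{\rm weak}([0,T];L^\gamma)$, $u_\eps\in L^2(0,T;W^{1,2}_0(\Oe))$, $\rho_\eps u_\eps\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$, and $p(\rho_\eps)\in L^q((0,T)\times\Oe)$ for some $q>1$.
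\item The equations hold in the sense of distributions, with initial values $\rho_{\eps0}$ and $\rho_{\eps0}u_{\eps0}$. After extension by zero, the continuity equation holds on $(0,T)\times\T^3$.
\item For almost every $\tau\in(0,T)$,
\[
\Big[\int_\Oe\frac{\eps^\lambda}2\rho_\eps|u_\eps|^2+\eps^{-\beta}H(\rho_\eps)\dd x\Big]_0^\tau+\int_0^\tau\!\!\int_\Oe\sigma^2\bS(\nabla u_\eps):\nabla u_\eps\le\int_0^\tau\!\!\int_\Oe\rho_\eps f\cdot u_\eps .
\]
\end{itemize}
\end{defi}
Such solutions exist \cite{Lio,FNP,FP}. No uniform bound on the pressure in $L^q$ is assumed. Since $\rho_\eps\in L^2$, the continuity equation can be renormalized \cite{DL}.

\subsection{Relative energy}
Let $r>0$ and $w$ be Lipschitz on $[0,T]\times\overline\Oe$, with $w=0$ on $\partial\Oe$. Put $v=u_\eps-w$ and
\[
E=\int_\Oe\frac{\eps^\lambda}2\rho_\eps|v|^2+\eps^{-\beta}H(\rho_\eps|r)\dd x,\qquad \D=\sigma^2\|\nabla v\|_{L^2(\Oe)}^2 .
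\]
Every finite energy weak solution satisfies the relative energy inequality, see \cite{FJN} and \cite[Section~2.2]{HNO}. As $\int\bS(\nabla v):\nabla v\ge\mu\|\nabla v\|_{L^2}^2$, it gives for almost every $\tau$
\begin{equation}\label{REI}
E(\tau)+\mu\int_0^\tau\D\dd t\le E(0)+\int_0^\tau\mathcal R\dd t,
\end{equation}
where
\begin{align*}
\mathcal R={}&\int_\Oe\rho_\eps\big(f-\eps^\lambda(\partial_tw+u_\eps\cdot\nabla w)\big)\cdot v-\sigma^2\bS(\nabla w):\nabla v\dd x\\
&+\eps^{-\beta}\int_\Oe(r-\rho_\eps)\partial_tH'(r)+\nabla H'(r)\cdot(rw-\rho_\eps u_\eps)-(p(\rho_\eps)-p(r))\dv w\dd x .
\end{align*}

\subsection{Main results}

\begin{thm}[The friction law]\label{thm:cell}
There is $\delta_0=\delta_0(\Ob,\gamma,\mu,\eta)>0$ such that for $|V|\le\delta_0$ problem \eqref{cell} has a classical solution $(R_V,W_V)$ with $\frac23\le p(R_V)\le\frac32$ and
\begin{equation}\label{decay}
|y||W_V-V|+|y|^2|\nabla W_V|+|y|^2|R_V-1|+|y|^3|\nabla R_V|\le K|V|\quad\text{in }D .
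\end{equation}
The map $V\mapsto(R_V-1,W_V)$ is Lipschitz with values in $(L^2\cap L^\infty)(D)\times L^\infty(D)$. The drag $\F$ of this solution is of class $C^5$, with $\F(0)=0$ and $\F'(0)=\M$, and
\begin{equation}\label{nonlin}
K^{-1}|V|^4\le\big(\M V-\F(V)\big)\cdot V\le K|V|^4 .
\end{equation}
\end{thm}

We measure the distance to a solution $(\rho,u)$ of the target system by
\[
\mathcal E_\eps(t)=\int_\Oe\frac{\eps^\lambda}2\rho_\eps|u_\eps-u|^2+\eps^{-\beta}H(\rho_\eps|\rho)\dd x .
\]

\begin{thm}[Convergence]\label{thm:main}
There is $\delta=\delta(\Ob,\gamma,\mu,\eta)\in(0,\delta_0/2]$ with the following property. Let $1<\alpha\le3$, $T>0$, $f\in L^\infty((0,T)\times\T^3)$, $\lambda\ge0$, and
\[
\lambda>\lambda_0:=3-2\alpha+\frac{3\alpha-\beta}\gamma .
\]
If $\alpha\le3/2$, let $(\rho,u)\in W^{1,\infty}((0,T)\times\T^3)$ solve \eqref{limC} with $\inf\rho>0$. If $\alpha>3/2$, let $\rho\equiv1$ and let $(u,\Pi)\in W^{1,\infty}((0,T)\times\T^3)$ solve \eqref{limI}. If $\alpha\ge3/2$, assume in addition that
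\begin{equation}\label{small}
|u|\le\delta\,p(\rho)\quad\text{in }(0,T)\times\T^3 .
\end{equation}
Then, for all sufficiently small $\eps$, every finite energy weak solution of \eqref{NSE} with $\mathcal E_\eps(0)\le1$ satisfies
\begin{equation}\label{est}
\operatorname*{ess\,sup}_{t\in(0,T)}\mathcal E_\eps(t)+\|u_\eps-u\|^2_{L^2((0,T)\times\T^3)}\le C\big(\mathcal E_\eps(0)+\eps^\kappa\big).
\end{equation}
Here $\kappa$ is the smallest positive number among $\frac{\alpha-1}2$, $\frac{\lambda-\lambda_0}2$, $|2\alpha-3|$, $3-\alpha$ and $2\lambda$.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item For $\alpha=3/2$ we have $\lambda_0=\frac9{2\gamma}$ and $\kappa=\min\{\frac14,\frac{\lambda-\lambda_0}2\}$. By \eqref{H}, $\mathcal E_\eps$ controls $\rho_\eps-\rho$ in $L^2\cap L^\gamma$. We have not tried to optimize $\kappa$.
\item Condition \eqref{small} concerns only the limit solution. The densities $\rho_\eps$ may be unbounded and may vanish.
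\item The limit differs from the one given by the linear law. For $0<|V|\le\delta$ and the constant force $f=\F(V)$, the pair $(\rho,u)=(1,V)$ solves the target system for every $\alpha\ge3/2$, whereas $\M V\ne f$ by \eqref{nonlin}. Compressibility lowers the drag, so the correction has the opposite sign to Forchheimer's.
\item Near $0$, the map $\F$ is a $C^5$ diffeomorphism with positive definite derivative, so \eqref{PME} is uniformly parabolic there. Suppose that $f$ and $\rho_0>0$ are smooth and that $|\rho_0f(0)-\nabla p(\rho_0)|/p(\rho_0)$ is small enough. Then the classical theory \cite{LSU} provides a solution as in Theorem \ref{thm:main} on some time interval.
\end{enumerate}
\end{rem}

\section{The cell problem}\label{sec:cell}

\subsection{Existence and decay}
We take $\Theta=\dv W$ as the unknown. Write $\|\cdot\|_j$ for the norm of $W^{j,2}(D)$, and $\|Z\|_j=\|\Theta\|_j+|V|$ for $Z=(\Theta,V)$. Throughout this subsection, $2\le j\le8$. The exterior Stokes problem
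\begin{equation}\label{stokes}
-\dv\bS(\nabla W)+\nabla Q=0,\quad\dv W=\Theta\ \text{ in }D,\qquad W|_{\partial\Ob}=0,\qquad W-V\in L^6(D),
\end{equation}
has a unique solution with $\nabla W,Q\in L^2(D)$. It is linear in $Z$ and satisfies
\begin{equation}\label{stokesest}
\|W\|_{L^\infty}+\|\nabla W\|_j+\|Q\|_j\le K\|Z\|_j ,
\end{equation}
see \cite[Sections III.3, IV.4, IV.5, V.2]{Gal}. Taking the divergence shows that the effective pressure $G=Q-\nu\Theta$ is harmonic.

If $(W',Q')$ belongs to $Z'=(\Theta',V')$, we set $\cN(Z,Z')=\gamma Q\Theta'+W\cdot\nabla Q'$. Then
\begin{equation}\label{bil}
\|\cN(Z,Z')\|_j\le K\|Z\|_j\|Z'\|_{j+1}\qquad(j\le7).
\end{equation}
With $R=(1+Q)^{1/\gamma}$, the equation $\dv(RW)=0$ becomes
\begin{equation}\label{fix}
\gamma\Theta+\cN(Z,Z)=0 .
\end{equation}

\begin{lem}\label{lem:lin}
Let $\|Z\|_8$ be sufficiently small. For $h\in W^{j,2}(D)$ and $V'\in\R^3$ there is a unique $\Theta'\in W^{j,2}(D)$ with $\gamma\Theta'+\cN(Z,(\Theta',V'))=h$. Moreover, $\|\Theta'\|_j\le K(\|h\|_j+\|Z\|_8|V'|)$.
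\end{lem}

\begin{proof}
The field $c=W/(\gamma(1+Q))$ vanishes on $\partial\Ob$, and $\|c\|_{L^\infty}+\|\nabla c\|_7\le K\|Z\|_8$. With $G'=Q'-\nu\Theta'$, the equation reads
\[
(1+\nu c\cdot\nabla)\Theta'=-c\cdot\nabla G'+\frac h{\gamma(1+Q)} .
\]
The flow $\Phi_s$ of $-\nu c$ preserves $D$. The energy estimate for the transport equation gives $\|g\circ\Phi_s\|_j\le e^{K\|Z\|_8s}\|g\|_j$. Hence
\[
(1+\nu c\cdot\nabla)^{-1}g=\int_0^\infty e^{-s}g\circ\Phi_s\dd s
\]
is bounded on $W^{j,2}(D)$.

Let $\mathsf d=\min\{1,\operatorname{dist}(\cdot,\Ob)\}$. Then $|c|\le K\|Z\|_8\mathsf d$. Since $G'$ is harmonic, Caccioppoli's inequality gives $\|\mathsf d\,\nabla^{j+1}G'\|_{L^2}\le K\|G'\|_j$. All other terms in the derivatives of $c\cdot\nabla G'$ up to order $j$ contain at most $j$ derivatives of $G'$. Thus $\|c\cdot\nabla G'\|_j\le K\|Z\|_8\|Z'\|_j$, and a Neumann series finishes the proof.
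\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}, except for \eqref{nonlin}]
\emph{Existence.} For $\|\Theta\|_8\le|V|$, let $\Theta'$ be given by Lemma \ref{lem:lin} with $Z=(\Theta,V)$, $V'=V$ and $h=0$. Then $\|\Theta'\|_8\le K|V|^2\le|V|$. For two arguments,
\[
\gamma(\Theta_1'-\Theta_2')+\cN(Z_1,Z_1'-Z_2')=-\cN(Z_1-Z_2,Z_2'),
\]
so $\|\Theta_1'-\Theta_2'\|_7\le K|V|\|\Theta_1-\Theta_2\|_7$. Closed balls of $W^{8,2}$ are closed in $W^{7,2}$. We obtain a unique solution of \eqref{fix} with $\|\Theta\|_8\le|V|$, and it satisfies $\|\Theta\|_8\le K|V|^2$. The drag is a bounded linear functional of $Z\in W^{2,2}\times\R^3$, which equals $\M V$ at $(0,V)$. Hence $\F(V)=\M V+O(|V|^2)$.

\emph{Dependence on $V$.} Let $\Delta^k$ be an iterated difference in $V$ with increments $h_1,\dots,h_k$. We claim that
\[
\|\Delta^kZ\|_{8-k}\le K|h_1|\cdots|h_k|\qquad(1\le k\le6).
\]
Apply $\Delta^k$ to \eqref{fix} and use the discrete Leibniz rule. Keep $\gamma\Delta^k\Theta+\cN(Z,\Delta^kZ)$ on the left. By \eqref{bil}, the term with all differences on the first argument has norm at most $K\delta_0\|\Delta^kZ\|_{8-k}$. The mixed terms have norm at most $K|h_1|\cdots|h_k|$, by \eqref{bil} and induction. Lemma \ref{lem:lin} gives the claim. It implies the asserted Lipschitz dependence and $\F\in W^{6,\infty}\subset C^5$.

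\emph{Decay.} The harmonic function $G$ satisfies $\|G\|_8\le K|V|$. Being square integrable, it has no term $|y|^{-1}$ in its expansion at infinity. Thus $|y|^2|G|+|y|^3|\nabla G|\le K|V|$. By \eqref{fix} we have $(1+\nu c\cdot\nabla)Q=G$, that is, $Q=\int_0^\infty e^{-s}G\circ\Phi_s\dd s$. Since $|y|\le K(1+s)|\Phi_s(y)|$ and $|\nabla\Phi_s|\le Ke^{s/2}$, the function $Q$ obeys the same bounds as $G$. So do $R-1$ and $\Theta=(Q-G)/\nu$.

Finally, $\mu\Delta W=\nabla(Q-(\nu-\mu)\Theta)$. Hence the Laplacian of $(1-\zeta)(W-V)\in L^6(\R^3)$ is the gradient of a function bounded by $K|V|(1+|y|)^{-2}$, plus a function bounded by $K|V|\mathbf 1_{B_2}$. The Newtonian potential gives $|W-V|\le K|V||y|^{-1}$. As $|\Delta W|\le K|V||y|^{-3}$, the interior gradient estimate and \eqref{stokesest} yield $|\nabla W|\le K|V||y|^{-2}$.
\end{proof}

\subsection{Properties of the drag}
Write $[\phi,\psi]=\int_D\bS(\nabla\phi):\nabla\psi$. Let $(R,W)$ solve \eqref{cell} with the decay rates of \eqref{decay}, and put $Q=p(R)-1$ and $\Theta=\dv W$. Integrating $\dv(H(R|1)W)=-Q\Theta$ gives $\int_DQ\Theta=0$. Testing the momentum equation with $W-V$ then yields
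\begin{equation}\label{work}
\F(V)\cdot V=[W,W].
\end{equation}

\begin{proof}[Proof of \eqref{nonlin}]
Split $(W,Q)=(W^0,Q^0)+(W^1,Q^1)$ according to $Z=(0,V)+(\Theta,0)$. Testing the equation for $W$ with $W^1$ gives $[W,W^1]=\int_DQ\Theta=0$. Hence
\[
\M V\cdot V=[W^0,W^0]=\F(V)\cdot V+[W^1,W^1].
\]
Here $K^{-1}\|\Theta\|_{L^2}^2\le[W^1,W^1]\le K|V|^4$. By \eqref{fix}, $\gamma\Theta=-W^0\cdot\nabla Q^0+O(|V|^3)$ in $L^2$. By homogeneity and compactness, it remains to show that $W^0\cdot\nabla Q^0\not\equiv0$ for $V\ne0$.

Otherwise $Q^0$ is constant along the streamlines of $W^0$. In a distant half-space $\{y\cdot V>K|V|\}$ all streamlines run to infinity, so $Q^0=0$ there. Since $Q^0$ is harmonic and $D$ is connected, $Q^0\equiv0$. Then $W^0=hV$, where $h$ is harmonic, $h=0$ on $\partial\Ob$ and $h\to1$ at infinity. Now $V\cdot\nabla h=\dv W^0=0$ forces $h=1$ in the half-space. This contradicts the strong maximum principle.
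\end{proof}

The next result is not used in the convergence proof. It shows that the regular solutions of Theorem \ref{thm:cell} cannot be continued to all $V$. Let $\operatorname{cap}(\Ob)=\inf\{\|\nabla\phi\|_{L^2}^2:\phi\in C_c^\infty(\R^3),\ \phi=1\text{ on }\Ob\}$.

\begin{prop}\label{prop:cav}
Let $(R,W)\in C^2(\overline D)$ solve \eqref{cell} with $R>0$ in $\overline D$, and let the left-hand side of \eqref{decay} be bounded. Then $\mu\operatorname{cap}(\Ob)|V|\le12\pi$.
\end{prop}

\begin{proof}
On $\partial\Ob$ we have $R\Theta=-W\cdot\nabla R=0$, so $1+G=p(R)>0$ there. By the maximum principle, $1+G>0$ in $D$. Since $G=O(|y|^{-2})$, the mean of $1+G$ over $\partial B_1$ is $1$.

With $A_{jk}=\mu(\partial_kW_j-\partial_jW_k)$, the stress in \eqref{drag} has the components
\[
A_{jk}-G\delta_{jk}+2\mu\,\partial_l(\delta_{jl}W_k-\delta_{jk}W_l).
\]
The divergence of an antisymmetric tensor is solenoidal and has no flux through $\partial B_1$. This applies to the last term, so $\partial_lA_{kl}=\partial_kG$. It also applies to $\partial_l(y_jA_{kl})=-A_{jk}+y_j\partial_kG$. Therefore the drag equals
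\[
\int_{\partial B_1}(\partial_nG-G)\,n\dd S=-3\int_{\partial B_1}(1+G)\,n\dd S,
\]
because only the dipole part of $G$ contributes. Its modulus is at most $12\pi$. On the other hand, $[W,W]\ge\mu\|\nabla W\|_{L^2}^2\ge\mu\operatorname{cap}(\Ob)|V|^2$, and \eqref{work} gives the claim.
\end{proof}

\section{Uniform a priori estimates}\label{sec:apriori}

From now on the hypotheses of Theorem \ref{thm:main} hold and $\eps$ is small. The number $\delta\le\delta_0/2$ is fixed in Section \ref{sec:concl}. We define
\[
N=(\eps^\beta a^{-3})^{1/\gamma}\ge1,\qquad L=\min\{\ell,(\Rey\,N)^{-1}\}^{1/2}.
\]
Since $\Rey\,N=\eps^{\lambda-\lambda_0}$, we have
\begin{equation}\label{scales}
a\le\ell^{-1}\le L^{-2},\qquad\Rey\,N\le L^{-2},\qquad L^{-1}\le\eps^\kappa,\qquad\ell^{-3}=\eps^\beta a/\Lambda\le\eps^{\beta+\kappa}.
\end{equation}

Let $\omega$ be a ball $B_s$ with $s\ge1$, or the cube $Y\cup\Ob$. Let $\phi$ vanish on $\Ob$ and have mean $\phi_\omega$ over $\omega$. The Sobolev--Poincar\'e inequality and $|\phi_\omega|\le K\|\phi-\phi_\omega\|_{L^6(\Ob)}$ give
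\begin{equation}\label{sob}
\|\phi-\phi_\omega\|_{L^6(\omega)}+|\phi_\omega|+|\omega|^{-1/6}\|\phi\|_{L^6(\omega)}\le K\|\nabla_y\phi\|_{L^2(\omega)} .
\end{equation}
Summing over the cells, we recover the Poincar\'e inequality of \cite{All}:
\begin{equation}\label{poinc}
\|\phi\|_{L^2(\Oe)}^2\le K\eps^3\sum_i\|\nabla_y\phi\|_{L^2(Y)}^2=K\sigma^2\|\nabla\phi\|^2_{L^2(\Oe)}\qquad\text{for }\phi\in W_0^{1,2}(\Oe).
\end{equation}

\begin{lem}
Let $d_i(t)=\|\nabla_yu_\eps(t)\|_{L^2(Y)}$ in the $i$-th cell. For $t=0$ and for almost every $t$,
\begin{gather}
\int_\Oe\eps^\lambda\rho_\eps|u_\eps|^2+\rho_\eps^2\dd x+\eps^3\sum_i\int_0^Td_i^2\dd t\ls1,\label{apriori}\\
s^{-3/2}\|\rho_\eps\|_{L^2(D_s)}\ls N\qquad\text{in every cell, for }1\le s\le\ell/2.\label{rhoN}
\end{gather}
\end{lem}

\begin{proof}
Use \eqref{REI} with $(r,w)=(1,0)$. Then $E(0)\ls1$, and $\mathcal R=\int\rho_\eps f\cdot u_\eps\ls(1+E)^{1/2}\D^{1/2}$ by \eqref{H} and \eqref{poinc}. Gr\"onwall's lemma gives \eqref{apriori}. It also gives $\int_YH(\rho_\eps|1)\dd y\ls\eps^\beta a^{-3}=N^\gamma$. Now \eqref{rhoN} follows from $\rho_\eps^\gamma\ls1+H(\rho_\eps|1)$ and H\"older's inequality.
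\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The test functions}
Put $\bar\rho=\rho$ if $\alpha\le3/2$, and $\bar\rho=(1+\eps^\beta\Pi)^{1/\gamma}$ if $\alpha>3/2$. For small $\eps$ we have
\begin{equation}\label{Vsmall}
\Lambda|u|/p(\bar\rho)\le2\delta .
\end{equation}
This follows from \eqref{small} if $\alpha\ge3/2$, and from $\Lambda\to0$ otherwise. We may thus define
\[
F_\eps=\Lambda^{-1}p(\bar\rho)\,\F\big(\Lambda u/p(\bar\rho)\big),\qquad\tilde f=f-\eps^\lambda(\partial_tu+u\cdot\nabla u).
\]
The function $F_\eps$ is uniformly Lipschitz. It differs from the friction in the target system by $O(\eps^{|2\alpha-3|})$ if $\alpha\ne3/2$, and equals it if $\alpha=3/2$. The target system, \eqref{poinc} and the definition of $\kappa$ therefore give
\begin{gather}
|\partial_t\bar\rho|+|\nabla\bar\rho|\ls\eps^\beta,\qquad|\bar\rho-\rho|+|\partial_t\bar\rho+\dv(\bar\rho u)|\ls\eps^{(\beta+\kappa)/2},\label{M1}\\
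\Big|\int_\Oe\sigma^2\bS(\nabla u):\nabla\phi+\big(\eps^{-\beta}\nabla p(\bar\rho)+F_\eps-\bar\rho\tilde f\big)\cdot\phi\dd x\Big|\ls\eps^{\kappa/2}\sigma\|\nabla\phi\|_{L^2}\label{M2}
\end{gather}
for all $\phi\in W^{1,2}_0(\Oe)$.

In the $i$-th cell let $\rho_i=\bar\rho(t,x_i)$, $u_i=u(t,x_i)$, $p_i=p(\rho_i)$ and $V_i=\Lambda u_i/p_i$. Set
\[
R_i=\rho_iR_{V_i},\qquad W_i=\Lambda^{-1}p_iW_{V_i},\qquad\Sigma_i=\bS(\nabla_yW_i)-\Lambda^{-1}(p(R_i)-p_i)\Id .
\]
Then $\dv_y(R_iW_i)=0$, $\dv_y\Sigma_i=0$ and $\int_{\partial\Ob}\Sigma_in\dd S=F_\eps(t,x_i)$. For $\tilde R=R_i-\rho_i$ and $\tilde W=W_i-u_i$, Theorem \ref{thm:cell} yields
\begin{equation}\label{corr}
\begin{gathered}
|y||\tilde W|+|y|^2|\nabla_y\tilde W|+|y|^2|\Sigma_i|\le K|u_i|,\qquad|y|^2|\tilde R|+|y|^3|\nabla_y\tilde R|\le K\rho_i|V_i|\ls\Lambda,\\
\|\partial_t\tilde W\|_{L^\infty(D)}+\|\partial_t\tilde R\|_{L^2\cap L^\infty(D)}\ls1 .
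\end{gathered}
\end{equation}
With $\chi=\zeta_L$ and $J_i=R_iW_i-\rho_iu_i$, we define $(r,w)$ in the $i$-th cell by
\begin{equation}\label{rw}
r=\bar\rho+\chi\tilde R,\qquad rw=\bar\rho u+\chi J_i-z_i-\zeta\,(\bar\rho u-\rho_iu_i),\qquad z_i=\B_{B_{2L}\setminus\overline{B_L}}(\nabla_y\chi\cdot J_i).
\end{equation}
The argument of $\B$ has mean zero, because $R_iW_i$ is solenoidal and vanishes on $\partial\Ob$. By \eqref{bog} with $q=6$ and scaling,
\[
|z_i|+L|\nabla_yz_i|\le K\rho_i|u_i|L^{-1},\qquad|\partial_tz_i|\ls1 .
\]
Hence $r$ and $w$ are Lipschitz, $w=0$ on $\partial\Oe$, and
\begin{equation}\label{basic}
\tfrac12\le p(r)/p_i\le2,\qquad|w|+|\partial_tr|+|\partial_tw|\ls1,\qquad|\nabla_yr|\ls|y|^{-3}+a .
\end{equation}
Moreover, $(r,w)=(\bar\rho,u)$ outside $\omega_\eps=\bigcup_i(x_i+aB_{2L})$, and $|\omega_\eps|\ls(L/\ell)^3\le\eps^\kappa$. From now on $v$, $E$, $\D$ and $\mathcal R$ refer to this pair.

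\begin{lem}\label{lem:test}
\begin{enumerate}[(a)]
\item In $D_{2L}$ we have
\[
|r/\rho_i-1|\le K|y|^{-1},\qquad|w-u_i|\le(K|u_i|+C\eps)|y|^{-1},\qquad|\nabla_y(w-u)|\ls|y|^{-2}.
\]
\item The stress $\Sigma=\bS(\nabla_yw)-\Lambda^{-1}(p(r)-p_i)\Id$ satisfies $|\Sigma-\Sigma_i|\ls L^{-2}$ in $Y$.
\item The residual $e=\partial_tr+\dv(rw)$ satisfies $|e|\ls1$ and $\|e\|_{L^2(\Oe)}^2+\|r-\rho\|_{L^2(\Oe)}^2\ls\eps^{\beta+\kappa}$.
\item For $\phi\in W_0^{1,2}(\Oe)$,
\[
\Big|\int_\Oe\sigma^2\bS(\nabla w):\nabla\phi-\eps^{-\beta}p(r)\dv\phi-\bar\rho\tilde f\cdot\phi\dd x\Big|\ls\eps^{\kappa/2}\sigma\|\nabla\phi\|_{L^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $w^*=w-u-\chi\tilde W$, definition \eqref{rw} gives
\[
rw^*=-\chi(\bar\rho-\rho_i)\tilde W-\chi\tilde R(u-u_i)-\zeta(\bar\rho u-\rho_iu_i)+\chi(1-\chi)\tilde R\tilde W-z_i .
\]
Since $|\bar\rho-\rho_i|+|u-u_i|\ls a|y|$, we get $|w^*|\le Ca+K|u_i|L^{-1}$ and $|\nabla_yw^*|\ls L^{-2}$. In $D_{2L}$ we have $a|y|\le4\eps|y|^{-1}$, and (a) follows.

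By Taylor's formula,
\[
|p(r)-p(\bar\rho)-\chi(p(R_i)-p_i)|\ls a|y||\tilde R|+\chi(1-\chi)\tilde R^2\ls\Lambda L^{-2}.
\]
Therefore
\begin{equation}\label{stress}
\bS(\nabla_y(w-u))-\Lambda^{-1}(p(r)-p(\bar\rho))\Id=\chi\Sigma_i+O(L^{-2})\mathbf 1_{D_{2L}} .
\end{equation}
This implies (b), because $|(1-\chi)\Sigma_i|+|\nabla_yu|\ls L^{-2}$ and $\Lambda^{-1}|p(\bar\rho)-p_i|\ls\Lambda^{-1}\eps^{\beta+1}=\ell^{-2}$.

Since $\dv_y(\chi J_i-z_i)=0$, we have
\[
e=\partial_t\bar\rho+\dv(\bar\rho u)+\chi\partial_t\tilde R-\dv\big(\zeta(\bar\rho u-\rho_iu_i)\big).
\]
The last two terms, and also $\chi\tilde R$, are bounded in $(L^2\cap L^\infty)(Y)$. Their squared norms in $L^2(\Oe)$ are thus $O(\ell^{-3})$. Now (c) follows from \eqref{scales} and \eqref{M1}.

For (d), let $\phi_i$ be the mean of $\phi$ over the $i$-th cube. The divergence theorem gives $-\int_D\Sigma_i\nabla\chi\dd y=F_\eps(t,x_i)$. Moreover, $\|\Sigma_i\nabla\chi\|_{L^{6/5}}\ls L^{-1/2}$. Hence, by \eqref{sob},
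\[
\int_Y\chi\Sigma_i:\nabla_y\phi\dd y=-\int_Y(\Sigma_i\nabla\chi)\cdot\phi\dd y=F_\eps(t,x_i)\cdot\phi_i+O\big(L^{-1/2}\|\nabla_y\phi\|_{L^2(Y)}\big).
\]
The error term in \eqref{stress} is $O(L^{-1/2})$ in $L^2(Y)$. We multiply by $\eps^3$, sum over $i$, and use \eqref{poinc} and the Lipschitz bound for $F_\eps$. This gives
\[
\Big|\int_\Oe\sigma^2\bS(\nabla(w-u)):\nabla\phi-\eps^{-\beta}(p(r)-p(\bar\rho))\dv\phi-F_\eps\cdot\phi\dd x\Big|\ls(L^{-1/2}+\eps)\,\sigma\|\nabla\phi\|_{L^2}.
\]
Adding \eqref{M2} proves (d).
\end{proof}

\subsection{A multiscale pressure estimate}
In the $i$-th cell we define
\[
P=\frac{p(\rho_\eps)-p(r)}{p_i}\ge-2,\qquad g=\sqrt{3+P}-\sqrt3,\qquad b=\log(3+P)\ge0 .
\]
The logarithmic mean does not exceed the arithmetic mean. Hence the values at any two points satisfy
\begin{equation}\label{twopt}
(P-P')(b-b')\ge4(g-g')^2,\qquad|b-b'|\le2|g-g'| .
\end{equation}
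Let $j_\eps$ be the largest integer with $2^{j_\eps+1}\le\ell/2$. Then $2L\le2^{j_\eps}$ and $j_\eps\ls|\log\eps|$. For $1\le j\le j_\eps$, let $\langle\cdot\rangle_j$ be the average with respect to the measure $\zeta_{2^j}\dd y$ on $D$. Put
\[
o_j^2=\big\langle|g-\langle g\rangle_j|^2\big\rangle_j,\qquad X_i^2=\sum_{j=1}^{j_\eps}j^{4\gamma+1}o_j^2,\qquad g_i=\langle g\rangle_{j_\eps}.
\]
Since $|\langle g\rangle_j-\langle g\rangle_{j+1}|\le Ko_{j+1}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{tele}
\big\langle|g-g_i|^2\big\rangle_k^{1/2}\le K\sum_{j=k}^{j_\eps}o_j\le Kk^{-2\gamma}X_i .
\end{equation}
By \eqref{H} we have $g^2\ls H(\rho_\eps|r)$. As $2^{j_\eps}$ is comparable to $\ell$, it follows that
\begin{equation}\label{mean}
\eps^3\sum_ig_i^2\ls E .
\end{equation}

\begin{lem}\label{lem:press}
For almost every $\tau\in(0,T)$,
\[
\eps^3\sum_i\int_0^\tau p_i^2X_i^2\dd t\le K\Lambda^2\int_0^\tau\D\dd t+C\eps^\kappa .
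\]
\end{lem}

\begin{proof}
Fix $i$ and $j$, and let $s=2^j$. All spatial derivatives in this proof are taken in $y$. We extend $b$ by zero to $\Ob$ and use the averaged norms $|h|_q=s^{-3/q}\|h\|_{L^q(B_{2s})}$. By \eqref{rhoN}, \eqref{sob} and $b\ls\log(2+N)+\log(1+\rho_\eps/N)$,
\begin{equation}\label{norms}
|\rho_\eps|_2\ls N,\qquad|u_\eps|_6\ls d_i,\qquad|b|_q\le C_q|\log\eps|\quad(q<\infty).
\end{equation}

\emph{Step 1: The test function.} Let $h=\mathbf 1_D\zeta_s(b-\langle b\rangle_j)$ and
\[
\varphi=\varphi_0+\varphi_1,\qquad\varphi_0=p_i\B_{B_{2s}}h,\qquad\varphi_1=-\zeta\varphi_0+\B_{D_2}\dv(\zeta\varphi_0).
\]
Note that $\dv(\zeta\varphi_0)=0$ in $\Ob$. For $\psi\in W^{1,q'}(D_2)$ with an extension $\tilde\psi$ to $B_2$, we thus have $\int_{D_2}\psi\dv(\zeta\varphi_0)=-\int_{B_2}\zeta\varphi_0\cdot\nabla\tilde\psi$. In particular $\varphi_1$ is well defined, and \eqref{bog} gives
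\begin{equation}\label{phi1}
\|\varphi_1\|_{L^q(D_2)}\le K_q\|\varphi_0\|_{L^q(B_2)},\qquad\|\varphi_1\|_{W^{1,q}(D_2)}\le K_q\|\varphi_0\|_{W^{1,q}(B_2)} .
\end{equation}
We have $\varphi\in L^\infty(0,T;W_0^{1,q}(D_{2s}))$ for all $q<\infty$, and $\dv\varphi=p_ih$. Using $\|\varphi_0\|_{L^6}\le K\|\nabla\varphi_0\|_{L^2}$ and \eqref{twopt}, we find
\begin{equation}\label{phiH1}
\|\nabla\varphi\|_{L^2(D_{2s})}\le Kp_i\|h\|_{L^2}\le Kp_is^{3/2}o_j .
\end{equation}
By \eqref{norms}, \eqref{phi1} and Morrey's inequality,
\begin{equation}\label{phi6}
|\nabla\varphi_0|_6\ls|\log\eps|,\qquad\|\varphi_0\|_{L^\infty}+\|\varphi_1\|_{W^{1,6}(D_2)}\ls s|\log\eps| .
\end{equation}

Next write $b=\hat b(\rho_\eps,t,y)$, where $\hat b(\varrho,t,y)=\log(3+(p(\varrho)-p(r))/p_i)$. By \eqref{basic}, $|\varrho\,\partial_\varrho\hat b|+|\partial_t\hat b|\ls1$ and $|\nabla\hat b|\ls|y|^{-3}+a$. The renormalized continuity equation reads
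\[
a\partial_tb+\dv(bu_\eps)=\mathfrak h:=(b-\rho_\eps\partial_\varrho\hat b)\dv u_\eps+a\partial_t\hat b+u_\eps\cdot\nabla\hat b .
\]
Since $u_\eps=0$ on $\partial\Ob$, Hardy's inequality shows that this equation remains valid after extension by zero to $\Ob$. With $\mathfrak k=\zeta_s\mathfrak h+bu_\eps\cdot\nabla\zeta_s$ we obtain
\[
a\partial_th=-\dv(\zeta_sbu_\eps)+\mathfrak k-\mathbf 1_D\zeta_s\frac{\int_D\mathfrak k}{\int_D\zeta_s}.
\]
From \eqref{norms}, $|\nabla u_\eps|_2\le s^{-3/2}d_i$ and $as\le1$, we get $|bu_\eps|_3+s|\mathfrak k|_{3/2}\ls(1+d_i)|\log\eps|$. Now \eqref{bog}, Sobolev's inequality, $|\partial_tp_i|\ls1$ and \eqref{phi1} yield
\begin{equation}\label{phit}
|a\partial_t\varphi_0|_3+s^{-1}\|a\partial_t\varphi_1\|_{L^3(D_2)}\ls(1+d_i)|\log\eps| .
\end{equation}
Recall that $\rho_\eps u_\eps\in L^2_tL^{3/2}_y$, $\rho_\eps|u_\eps|^2\in L^1_tL^{6/5}_y$, and $p(\rho_\eps)\in L^q$ for some $q>1$. By density, $\varphi$ is an admissible test function in \eqref{local}.

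\emph{Step 2: The main terms.} We test \eqref{local} with $\varphi$ and use $\int\dv\varphi=0$ and $\int\Sigma_i:\nabla\varphi=0$. This gives
\[
\Lambda^{-1}\int_0^\tau p_i^2\int_DPh=\int_0^\tau\!\!\int_D\big(\bS(\nabla v)+\Sigma-\Sigma_i\big):\nabla\varphi+\mathcal J_{ij},
\]
where
\[
\mathcal J_{ij}=a\Rey\Big[\int_D\rho_\eps u_\eps\cdot\varphi\Big]_0^\tau-\int_0^\tau\!\!\int_D\Big(\Rey\,\rho_\eps u_\eps\cdot(a\partial_t\varphi+u_\eps\cdot\nabla\varphi)+\ell^{-3}\rho_\eps f\cdot\varphi\Big).
\]
Averaging \eqref{twopt} over both points shows that $\langle P(b-\langle b\rangle_j)\rangle_j\ge4o_j^2$. Hence $\int_DPh\ge K^{-1}s^3o_j^2$. By \eqref{phiH1}, Lemma \ref{lem:test}(b) and Young's inequality,
\begin{equation}\label{oj}
\int_0^\tau p_i^2o_j^2\dd t\le K\Lambda^28^{-j}\int_0^\tau\|\nabla v\|_{L^2(Y)}^2\dd t+C\big(L^{-4}+s^{-3}|\mathcal J_{ij}|\big).
\end{equation}

\emph{Step 3: Inertia and force.} We apply H\"older's inequality with \eqref{norms}, \eqref{phi6} and \eqref{phit}. For the terms with $\varphi_1$ we use \eqref{rhoN} and \eqref{sob} on $D_2$. The result is
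\[
\frac{s^{-3}|\mathcal J_{ij}|}{|\log\eps|}\ls a\Rey\,N^{1/2}\sum_{t\in\{0,\tau\}}\|\sqrt{\rho_\eps}u_\eps(t)\|_{L^2(Y)}+\int_0^\tau\Rey\,N(1+d_i^2)+\ell^{-3}\|\rho_\eps\|_{L^2(Y)}\dd t .
\]
By \eqref{apriori},
\[
\eps^3\sum_i\|\sqrt{\rho_\eps}u_\eps\|^2_{L^2(Y)}\ls\ell^3\eps^{-\lambda}=(a\Rey)^{-1},\qquad\eps^3\sum_i\|\rho_\eps\|_{L^2(Y)}^2\ls\ell^3 .
\]
Together with \eqref{scales}, this gives
\[
\eps^3\sum_is^{-3}|\mathcal J_{ij}|\ls\big((a\Rey\,N)^{1/2}+\Rey\,N+\ell^{-3/2}\big)|\log\eps|\ls L^{-2}|\log\eps| .
\]
Finally, multiply \eqref{oj} by $\eps^3j^{4\gamma+1}$ and sum over $i$ and $j$. The series $\sum_jj^{4\gamma+1}8^{-j}$ converges, and the errors add up to $CL^{-2}|\log\eps|^{4\gamma+3}\ls\eps^\kappa$.
\end{proof}

\subsection{Manipulation of the relative energy inequality}
We insert $rw-\rho_\eps u_\eps=(r-\rho_\eps)(w+v)-rv$ and $p'(r)=rH''(r)$ into the definition of $\mathcal R$. This gives $\mathcal R=I_1+I_2+I_3+I_4$, where
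\begin{align*}
I_1&=-\eps^\lambda\int_\Oe\rho_\eps\big(\partial_t(w-u)+(w-u)\cdot\nabla u+v\cdot\nabla u+u_\eps\cdot\nabla(w-u)\big)\cdot v\dd x,\\
I_2&=\int_\Oe\rho_\eps\tilde f\cdot v-\sigma^2\bS(\nabla w):\nabla v+\eps^{-\beta}p(r)\dv v\dd x,\\
I_3&=-\eps^{-\beta}\int_\Oe(\rho_\eps-r)H''(r)\,e\dd x,\\
I_4&=-\eps^{-\beta}\int_\Oe(\rho_\eps-r)H''(r)\,v\cdot\nabla r+p(\rho_\eps|r)\dv w\dd x .
\end{align*}
The term $I_4$ contains \eqref{bad}. To isolate its singular part, let $\psi_i=\chi(R_{V_i}-1)$. Then
\[
\nabla r=\nabla\bar\rho+a^{-1}\rho_i\nabla_y\psi_i,\qquad r\dv w=e-\partial_tr-w\cdot\nabla r .
\]
With $\hat\rho=\rho_\eps/\rho_i$ and $\hat r=r/\rho_i$, we set
\[
A_1=\gamma\hat r^{\gamma-2}(\hat\rho-\hat r),\qquad A_2=\frac{p(\hat\rho|\hat r)}{\hat r},\qquad S_i=\frac{p_i}\Lambda\int_D(A_2w-A_1v)\cdot\nabla_y\psi_i\dd y .
\]
Recall that $|\nabla\bar\rho|\ls\eps^\beta$, that $|e|+|\partial_tr|\ls1$, and that $\eps^{-\beta}a^2=\eps^3/\Lambda$. By \eqref{H} and \eqref{poinc},
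\begin{equation}\label{I4}
I_4\le C\big(E+E^{1/2}\D^{1/2}\big)+\eps^3\sum_iS_i .
\end{equation}

\subsection{Estimate of the error terms}
We begin with the singular term.

\begin{lem}\label{lem:key}
For almost every $t$ and every $i$,
\[
|S_i|\le\frac\mu4\|\nabla_yv\|_{L^2(Y)}^2+(K|u_i|^2+C\eps)X_i^2+Cg_i^2 .
\]
\end{lem}

\begin{proof}
We have $\hat\rho=(\hat r^\gamma+g^2+2\sqrt3\,g)_+^{1/\gamma}$. Through this formula we regard $A_1$ and $A_2$ as functions of $g\ge1-\sqrt3$ and $\hat r\in[2^{-1/\gamma},2^{1/\gamma}]$. For two such pairs let $\Gamma=|g|+|g'|$. We claim that for $m=1,2$,
\begin{equation}\label{holder}
|A_m(g,\hat r)-A_m(g',\hat r')|\le K\Gamma^{m-1/\gamma}\big(|g-g'|+\Gamma|\hat r-\hat r'|\big)^{1/\gamma}.
\end{equation}
The right-hand side is $K\Gamma^m\vartheta^{1/\gamma}$, where $\vartheta=|g-g'|/\Gamma+|\hat r-\hat r'|\le2$. If $\Gamma\le1/10$, then $A_m$ is $g^m$ times a smooth function, and the difference is at most $K\Gamma^m\vartheta$. If $\Gamma\ge1/10$, then $\hat\rho^\gamma+(\hat\rho')^\gamma\le K\Gamma^2$ and $|\hat\rho^\gamma-(\hat\rho')^\gamma|\le K\Gamma^2\vartheta$. Since $\gamma\ge2$, this implies $\hat\rho+\hat\rho'\le K\Gamma$ and $|\hat\rho-\hat\rho'|\le K\Gamma\vartheta^{1/\gamma}$. So \eqref{holder} holds in both cases. In particular, $|A_m|\le K|g|^m$.

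Let $\Xi=X_i+|g_i|$ and $A_m^*=A_m(g_i,1)$. We use the shells $U_1=D_2$ and $U_k=B_{2^k}\setminus B_{2^{k-1}}$ for $k\ge2$, intersected with $B_{2L}$. By \eqref{tele},
\begin{equation}\label{shell}
8^{-k}\int_{U_k}(|g|+|g_i|)^2\dd y\le K\Xi^2 .
\end{equation}
We apply \eqref{holder} with $(g',\hat r')=(g_i,1)$, and then H\"older's inequality, \eqref{tele} and Lemma \ref{lem:test}(a). This gives
\[
8^{-k}\int_{U_k}|A_m-A_m^*|\dd y\le K\Xi^{m-1/\gamma}\big(k^{-2\gamma}\Xi+2^{-k}\Xi\big)^{1/\gamma}\le Kk^{-2}\Xi^m .
\]
By \eqref{decay} and the divergence theorem,
\[
\frac{p_i}\Lambda|\nabla_y\psi_i|\le K|u_i||y|^{-3},\qquad\frac{p_i}\Lambda\Big|\int_D\nabla_y\psi_i\dd y\Big|\le K|u_i| .
\]
We use the first bound for $A_m-A_m^*$ and the second for the constant $A_m^*$. Summing over $k$, we obtain
\begin{equation}\label{const}
\frac{p_i}\Lambda\Big|\int_DA_m\nabla_y\psi_i\dd y\Big|\le K|u_i|\Xi^m\qquad(m=1,2).
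\end{equation}

Let $v_i$ be the mean of $v$ over the cube. By \eqref{shell}, \eqref{sob} and Lemma \ref{lem:test}(a),
\[
8^{-k}\int_{U_k}|A_1||v-v_i|+|A_2||w-u_i|\dd y\le K2^{-k/2}\,\Xi\|\nabla_yv\|_{L^2(Y)}+2^{-k}(K|u_i|+C\eps)\Xi^2 .
\]
This is summable in $k$. The constant parts $v_i$ and $u_i$ are covered by \eqref{const}, and $|v_i|\le K\|\nabla_yv\|_{L^2(Y)}$. Altogether,
\[
|S_i|\le K|u_i|\Xi\|\nabla_yv\|_{L^2(Y)}+(K|u_i|^2+C\eps)\Xi^2 .
\]
Young's inequality completes the proof.
\end{proof}

We turn to $I_1$. Its first two terms involve bounded functions supported in $\omega_\eps$, and by \eqref{H},
\begin{equation}\label{omega}
\int_{\omega_\eps}\rho_\eps\dd x\ls\eps^\kappa+\min\{E,\mathcal E_\eps\}.
\end{equation}
Hence the first three terms of $I_1$ are bounded by $C(E+\eps^\kappa)$. For the fourth we use Lemma \ref{lem:test}(a), and then \eqref{rhoN} and \eqref{sob} on dyadic balls. It is bounded by
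\[
C\Rey\,\eps^3\sum_i\int_{D_{2L}}\frac{\rho_\eps|u_\eps||v|}{|y|^2}\dd y\ls\Rey\,NL\,\eps^3\sum_id_i\|\nabla_yv\|_{L^2(Y)}\le\eps^\kappa\Big(\eps^3\sum_id_i^2\Big)^{1/2}\D^{1/2}.
\]
Next, Lemma \ref{lem:test}(c),(d), \eqref{M1} and \eqref{poinc} give
\[
|I_2|\ls\big(\|\rho_\eps-\bar\rho\|_{L^2(\Oe)}+\eps^{\kappa/2}\big)\D^{1/2}\ls(E+\eps^\kappa)^{1/2}\D^{1/2},\qquad|I_3|\ls E+\eps^\kappa .
\]
We combine these bounds with \eqref{I4}, Lemma \ref{lem:key}, \eqref{mean} and Young's inequality. The result is
\begin{equation}\label{Rfinal}
\mathcal R\le\frac\mu2\D+CE+C\eps^\kappa\Big(1+\eps^3\sum_id_i^2\Big)+\eps^3\sum_i(K|u_i|^2+C\eps)X_i^2 .
\end{equation}

\subsection{Conclusion}\label{sec:concl}
Let $\Upsilon=\sup|u|/p(\bar\rho)$. Then $\Upsilon\ls1$, and $\Lambda\Upsilon\le2\delta$ by \eqref{Vsmall}. By Lemma \ref{lem:press}, the time integral of the last term in \eqref{Rfinal} is at most
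\[
(K\Upsilon^2+C\eps)\Big(K\Lambda^2\int_0^\tau\D\dd t+C\eps^\kappa\Big)\le(K_*\delta^2+C\eps)\int_0^\tau\D\dd t+C\eps^\kappa ,
\]
where $K_*$ depends only on $\Ob,\gamma,\mu,\eta$. We now fix $\delta\le\delta_0/2$ such that $K_*\delta^2\le\mu/8$, and we take $\eps$ so small that $C\eps\le\mu/8$. Then \eqref{REI}, \eqref{Rfinal} and \eqref{apriori} give
\[
E(\tau)+\frac\mu4\int_0^\tau\D\dd t\le E(0)+C\int_0^\tau E\dd t+C\eps^\kappa
\]
for almost every $\tau$. By Gr\"onwall's lemma,
\[
\operatorname*{ess\,sup}_{(0,T)}E+\int_0^T\D\dd t\ls E(0)+\eps^\kappa .
\]

It remains to remove the correctors. The difference $w-u$ is bounded and supported in $\omega_\eps$. Hence \eqref{H}, Lemma \ref{lem:test}(c) and \eqref{omega} show that $E\ls\mathcal E_\eps+\eps^\kappa$ and $\mathcal E_\eps\ls E+\eps^\kappa$. By \eqref{poinc}, we also have $\|u_\eps-u\|_{L^2(\T^3)}^2\ls\D+\eps^\kappa$. This proves \eqref{est}, and hence Theorem \ref{thm:main}.\qed

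\end{document}
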